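\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Quantized Johnson--Lindenstrauss Lemma:\\
Buffon's Needle is Sub-Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A needle of length $k+p$, with $k$ an integer and $0\leq p<1$, dropped at
random along a ruler covers $k$ unit marks, and one more with probability
$p$. The generating function of this count is thus at most that of a Poisson
variable. We show that this one-line observation is all that one needs to know
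about quantization in order to prove the quantized Johnson--Lindenstrauss
Lemma of Jacques. That lemma embeds any $S$ points of $(\bb R^N,\ell_2)$ in
$(\delta\bb Z^M,\ell_1)$, with multiplicative distortion $\epsilon$ and
additive distortion $\delta\epsilon$, for $M=O(\epsilon^{-2}\log S)$. The
complete proof takes about a page. It needs no moment estimates, no bound on
the quantization error, no sub-Gaussian norms and no concentration theorem. Its
constants are explicit, and the same lines give a smaller distortion for
nearby points.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Johnson--Lindenstrauss (JL) Lemma \cite{JL} says that $S$ points of a
Euclidean space can be represented by $M=O(\epsilon^{-2}\log S)$ real
coordinates each, with a relative error of at most $\epsilon$ on their
distances. A random linear map achieves this, and the verification is
elementary: one bounds an exponential moment, applies Markov's inequality, and
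sums over the pairs of points \cite{DG}.

Before they can be stored, these coordinates must be rounded, say to multiples
of a \emph{bin width} $\delta>0$. A worst-case treatment of the rounding adds
an error of order $\delta$ to the distances, however large $M$ is. Jacques
\cite{J15} discovered that this error decays with $M$ for the \emph{dithered}
mapping
\begin{equation}
\label{eq:map}
\bs\psi_\delta:\bb R^N\to\delta\bb Z^M,\qquad
\bs\psi_\delta(\bs x):=\delta\,\big\lfloor(\bs\Phi\bs x+\bs\xi)/\delta\big\rfloor,
\end{equation}
where $\bs\Phi\sim\cl N^{M\times N}(0,1)$ and
$\bs\xi\sim\cl U^M([0,\delta])$ are independent. The coordinates of this
mapping were already familiar as locality-sensitive hash functions
\cite{DIIM}. Here is the main result of \cite{J15} (Prop.~2 there), together
with its probabilistic form and with the constants that our proof gives.

\begin{proposition}[Quantized JL Lemma]
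\label{prop:main}
Let $\delta>0$ and $0<\epsilon<1$, and let $\cl S\subset\bb R^N$ have $S$
elements. With probability at least $1-S^2e^{-\epsilon^2M/(8\pi)}$, all
$\bs u,\bs v\in\cl S$ satisfy
\begin{equation}
\label{eq:main}
(1-\epsilon)\|\bs u-\bs v\|-\delta\epsilon\ \leq\
\frac{\sqrt{\pi/2}}{M}\,\|\bs\psi_\delta(\bs u)-\bs\psi_\delta(\bs v)\|_1
\ \leq\ (1+\epsilon)\|\bs u-\bs v\|+\delta\epsilon .
\end{equation}
In particular, such a mapping exists whenever $M>16\pi\epsilon^{-2}\log S$.
If $M\geq32\pi\epsilon^{-2}\log S$, the probability of success is at least
$1-e^{-\epsilon^2M/(16\pi)}$.
\end{proposition}

Our aim is to make the proof of Prop.~\ref{prop:main} as elementary as that of
the linear lemma. The idea is to avoid splitting a quantized distance into a
linear part and a rounding error. Instead, for any fixed matrix $\bs\Phi$ and
any $t\in\bb R$, Lemma~\ref{lem:needle} below gives directly
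\begin{equation}
\label{eq:transfer}
\E_{\bs\xi}\exp\Big(\frac t\delta\,
\|\bs\psi_\delta(\bs u)-\bs\psi_\delta(\bs v)\|_1\Big)
\ \leq\ \exp\Big(\frac{e^t-1}{\delta}\,\|\bs\Phi(\bs u-\bs v)\|_1\Big).
\end{equation}
In words, \emph{the whole cost of quantization is the replacement of $t$ by
$e^t-1$ in the exponential moment of the linear map.} This has two
consequences:
\medskip

\noindent\textbf{\small (C1)} a self-contained proof of
Prop.~\ref{prop:main} from the bound $1+x\leq e^x$, the Gaussian Laplace
transform, and the inequalities of Jensen and Markov;
\medskip

\noindent\textbf{\small (C2)} with no further work, a distortion that shrinks
with the distance between the two points.
\medskip

Sec.~\ref{sec:discussion} compares the argument with earlier ones. The entire
proof is in Sec.~\ref{sec:needle} and Sec.~\ref{sec:embedding}. The refinement
(C2) is recorded in Sec.~\ref{sec:refined}.

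\paragraph*{Conventions:} Bold symbols denote vectors and matrices, and
$\bs\varphi_j$ is the $j$-th row of $\bs\Phi$. We write $\|\cdot\|$ for the
Euclidean norm, $\log$ for the natural logarithm, and $\lfloor\cdot\rfloor$
for the floor, taken entrywise. The laws $\cl N^{M\times N}(0,1)$ and
$\cl U^M([0,\delta])$ have independent standard Gaussian and uniform entries,
respectively. Throughout, $G\sim\cl N(0,1)$ and $\mu:=\E|G|=\sqrt{2/\pi}<1$.

\section{Discussion}
\label{sec:discussion}

We know of three earlier routes to Prop.~\ref{prop:main}.

\paragraph*{(a) Moments of Buffon's needle} The original proof \cite{J15}
interprets each coordinate of a quantized distance as the number of parallel
hyperplanes met by a random needle in $\bb R^N$. It determines the law of this
number, bounds all its moments, averages them over a $\chi$-distributed length,
and verifies Bernstein's conditions separately for coarse and fine
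quantization.

\paragraph*{(b) Sub-Gaussian norms} The shortest earlier proof that we know is
due to an anonymous referee and appears in \cite[App.~A]{J15}. It bounds the
rounding error by $2\delta$, and then calls on the theory of the $\psi_2$-norm
\cite{V}: its triangle inequality, its size for Gaussian and for bounded
variables, centering, the inequality for independent sums, and the passage from
moments to tails. A separate step identifies the mean, either from the planar
needle problem or from the identity
$\E|\lfloor a+\xi\rfloor-\lfloor b+\xi\rfloor|=|a-b|$ for
$\xi\sim\cl U([0,1])$. Sub-Gaussian tools also underlie the extension to
infinite sets in \cite{J17}.

\paragraph*{(c) Inheritance from a linear embedding} Jacques and Cambareri
\cite[Prop.~1]{JC} start from a matrix that already embeds the set linearly in
$\ell_1$, and then establish concentration over the dither. Their result
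covers many matrices and sets. To obtain Prop.~\ref{prop:main} this way takes
two concentration arguments, one for $\bs\Phi$ and one for $\bs\xi$.

\medskip
Each of these routes computes the mean of the quantized distance and then
controls the fluctuations with a general concentration theorem. Inequality
\eqref{eq:transfer} does both jobs at once. Since it holds for both signs of
$t$, it gives both sides of \eqref{eq:main}, and since $e^t-1=t+O(t^2)$, it
supplies the correct centering. What remains is a two-line estimate on $|G|$
and Markov's inequality.

The ingredients are classical. The needle picture is that of \cite{J15}, and
the two-point law of the count at a fixed orientation is the starting point of
the traditional treatment of the long needle \cite{KM,D}. The estimate
$1+ps\leq e^{ps}$ is the usual first step in Chernoff's bounds for Bernoulli
sums \cite[Sec.~4.1]{MR}; see \cite{A} for sub-Poisson variables in general.
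Lemma~\ref{lem:gauss} is a variant of the standard symmetrization argument, and
Gaussian concentration would give it with a better constant. Our contribution
is to use the Poisson bound as the only link between the quantized and the
linear mapping. We are not aware of an earlier proof along these lines.

\section{Buffon's needle problem on a line}
\label{sec:needle}

\subsection{Random position}

Shift the segment between $a$ and $b$ at random, and count the integers that
it covers.

\begin{lemma}
\label{lem:needle}
Let $a,b\in\bb R$, $\xi\sim\cl U([0,1])$ and
$X:=|\lfloor a+\xi\rfloor-\lfloor b+\xi\rfloor|$. For all $s>-1$,
$$
\E\,(1+s)^X\ \leq\ e^{s|a-b|}.
$$
\end{lemma}
\begin{proof}
By symmetry, assume $a-b=k+p$ with $k\geq0$ an integer and $0\leq p<1$. The
fractional part $U$ of $b+\xi$ is uniform on $[0,1)$, and
$X=\lfloor k+p+U\rfloor$. So $X=k+1$ with probability $p$, and $X=k$ otherwise.
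Hence $\E(1+s)^X=(1+s)^k(1+ps)\leq e^{ks}e^{ps}$.
\end{proof}

The right-hand side is the generating function of a Poisson variable of mean
$|a-b|$. Taking $s=e^t-1$ and multiplying over the coordinates gives
\eqref{eq:transfer}.

\subsection{Random length}

A Gaussian projection turns a fixed needle into one whose length is a multiple
of $|G|$.

\begin{lemma}
\label{lem:gauss}
For all $\lambda\in\bb R$, $\ \E e^{\lambda|G|}\leq e^{\mu\lambda+\lambda^2}$.
\end{lemma}
\begin{proof}
By Jensen's inequality, the bound $xy\leq(\frac{x+y}2)^2$ and the evenness of
$\cosh$,
\[
e^{-\mu\lambda}\,\E e^{\lambda|G|}\ \leq\
\E e^{-\lambda|G|}\;\E e^{\lambda|G|}\ \leq\
\big(\E\cosh(\lambda G)\big)^2\ =\ e^{\lambda^2}.\qedhere
\]
\end{proof}

\section{Quasi-isometric quantized embedding}
\label{sec:embedding}

Fix $\bs u,\bs v\in\bb R^N$, and set
$$
\alpha:=\|\bs u-\bs v\|/\delta,\qquad
D(\bs u,\bs v):=\tfrac1{\mu M}\,
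\|\bs\psi_\delta(\bs u)-\bs\psi_\delta(\bs v)\|_1 .
$$
Thus $D(\bs u,\bs v)$ is the middle term of \eqref{eq:main}.

\begin{proposition}
\label{prop:pair}
If $\epsilon>0$ and $\rho\geq\max\{\sqrt{\alpha(\alpha+1)},\,\epsilon\}$, then
$$
\bb P\big[\,\big|D(\bs u,\bs v)-\|\bs u-\bs v\|\big|>\epsilon\delta\rho\,\big]
\ \leq\ 2e^{-\epsilon^2M/(8\pi)}.
$$
\end{proposition}
\begin{proof}
The counts $X_j:=|(\bs\psi_\delta(\bs u)-\bs\psi_\delta(\bs v))_j|/\delta$,
$1\leq j\leq M$, are independent. Given $\bs\varphi_j$, the count $X_j$ is that
of Lemma~\ref{lem:needle} with $a=\scp{\bs\varphi_j}{\bs u}/\delta$ and
$b=\scp{\bs\varphi_j}{\bs v}/\delta$. Moreover, $a-b$ has the law of
$\alpha G$.

Let $|t|\leq1$ and $s:=e^t-1$. The exponential series gives
$t\leq s\leq t+t^2$, and so $|s|\leq2|t|$. Lemmas~\ref{lem:needle} and
\ref{lem:gauss} then yield
$$
\E e^{tX_j}\ \leq\ \E e^{s\alpha|G|}\ \leq\ e^{\mu\alpha s+\alpha^2s^2}
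\ \leq\ e^{\mu\alpha t+(\alpha+4\alpha^2)t^2}
\ \leq\ e^{\mu\alpha t+4\rho^2t^2}.
$$
Take $t:=\mu\epsilon/(8\rho)\in(0,1)$. By Markov's inequality and the last
bound at $\pm t$, for either sign,
$$
\bb P\Big[\pm\sum_{j=1}^M(X_j-\mu\alpha)>M\mu\epsilon\rho\Big]
\ \leq\ e^{M(4\rho^2t^2-\mu\epsilon\rho t)}
\ =\ e^{-\mu^2\epsilon^2M/16}\ =\ e^{-\epsilon^2M/(8\pi)}.
$$
This is the claim, because
$D(\bs u,\bs v)-\|\bs u-\bs v\|=\frac\delta{\mu M}\sum_j(X_j-\mu\alpha)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:main}]
Since $\epsilon<1$, we may choose $\rho=\alpha+1$, for which
$\epsilon\delta\rho=\epsilon\|\bs u-\bs v\|+\delta\epsilon$. Summing over the
at most $S^2/2$ unordered pairs of distinct points, \eqref{eq:main} fails with
probability at most $e^{2\log S-\epsilon^2M/(8\pi)}$. This is less than $1$ if
$M>16\pi\epsilon^{-2}\log S$, and at most $e^{-\epsilon^2M/(16\pi)}$ if
$M\geq32\pi\epsilon^{-2}\log S$.
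\end{proof}

\section{A distance-dependent distortion}
\label{sec:refined}

The choice $\rho=\alpha+1$ is wasteful for nearby points. The same union bound,
with the smallest $\rho$ allowed in Prop.~\ref{prop:pair}, gives the following
stronger statement.

\begin{corollary}
\label{cor:refined}
In the setting of Prop.~\ref{prop:main}, and with probability at least
$1-S^2e^{-\epsilon^2M/(8\pi)}$, all $\bs u,\bs v\in\cl S$ satisfy
$$
|D(\bs u,\bs v)-d|\ \leq\
\max\big\{\epsilon\sqrt{d(d+\delta)},\ \epsilon^2\delta\big\},
\qquad d:=\|\bs u-\bs v\|.
$$
\end{corollary}

For $d\leq\delta$, the error $\epsilon\delta$ of \eqref{eq:main} is thus
reduced to the order of $\epsilon\sqrt{\delta d}+\epsilon^2\delta$. A footnote
in \cite[Sec.~4]{J15} mentions that a distance-dependent variance could be kept
in Bernstein's inequality, and sets this aside to simplify the presentation.
Here it comes out of the same computation as the main result.

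The scale $\sqrt{d(d+\delta)}$ is the true one for this mapping. Indeed, the
law found in the proof of Lemma~\ref{lem:needle} has mean $|a-b|$, so
$\E X_j=\mu\alpha$. We have $\E X_j^2\geq\mu\alpha$ because $X_j$ is an
integer, and $\E X_j^2\geq\alpha^2$ by Jensen's inequality given
$\bs\varphi_j$. Combining these two bounds with weights $\frac15$ and
$\frac45$,
$$
\operatorname{Var}X_j\ \geq\ \tfrac\mu5\,\alpha+
\big(\tfrac45-\tfrac2\pi\big)\alpha^2\ \geq\ \tfrac17\,\alpha(\alpha+1),
\qquad\text{so}\qquad
\operatorname{Var}D(\bs u,\bs v)\ \geq\ \frac{d(d+\delta)}{7M}.
$$

\section{Conclusion}
\label{sec:conclusion}

The quantized JL Lemma follows from one exponential moment, as the linear lemma
does. The dithered quantizer enters only through the inequality
$(1+s)^k(1+ps)\leq e^{(k+p)s}$, and the additive distortion is accounted for by
the quadratic term of $e^t-1$. We have not treated the secondary
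$\ell_2/\ell_2$ statement of \cite[Sec.~5]{J15}, nor the infinite sets of
\cite{J17,JC}. Since \eqref{eq:transfer} holds for every matrix, it may also be
useful for structured projections whose $\ell_1$-norm has controlled
exponential moments.

\begin{thebibliography}{99}
\small

\bibitem{A} T.~D. Ahle, ``Sharp and simple bounds for the raw moments of the
binomial and Poisson distributions,'' arXiv:2103.17027, 2021.

\bibitem{DG} S.~Dasgupta and A.~Gupta, ``An elementary proof of a theorem of
Johnson and Lindenstrauss,'' \emph{Random Structures \& Algorithms}, vol.~22,
pp.~60--65, 2003.

\bibitem{DIIM} M.~Datar, N.~Immorlica, P.~Indyk and V.~S. Mirrokni,
``Locality-sensitive hashing scheme based on $p$-stable distributions,'' in
\emph{Proc. 20th Symposium on Computational Geometry}, 2004.

\bibitem{D} P.~Diaconis, ``Buffon's problem with a long needle,''
\emph{J. Applied Probability}, vol.~13, pp.~614--618, 1976.

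\bibitem{J15} L.~Jacques, ``A quantized Johnson--Lindenstrauss lemma: The
finding of Buffon's needle,'' \emph{IEEE Trans. Inform. Theory}, vol.~61,
no.~9, pp.~5012--5027, 2015. arXiv:1309.1507.

\bibitem{J17} L.~Jacques, ``Small width, low distortions: Quantized random
embeddings of low-complexity sets,'' \emph{IEEE Trans. Inform. Theory},
vol.~63, no.~9, 2017. arXiv:1504.06170.

\bibitem{JC} L.~Jacques and V.~Cambareri, ``Time for dithering: Fast and
quantized random embeddings via the restricted isometry property,''
\emph{Information and Inference}, vol.~6, no.~4, 2017. arXiv:1607.00816.

\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss, ``Extensions of Lipschitz
mappings into a Hilbert space,'' \emph{Contemporary Mathematics}, vol.~26,
pp.~189--206, 1984.

\bibitem{KM} M.~G. Kendall and P.~A.~P. Moran, \emph{Geometrical Probability}.
Griffin, 1963.

\bibitem{MR} R.~Motwani and P.~Raghavan, \emph{Randomized Algorithms}.
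Cambridge University Press, 1995.

\bibitem{V} R.~Vershynin, ``Introduction to the non-asymptotic analysis of
random matrices,'' arXiv:1011.3027, 2010.

\end{thebibliography}
\end{document}
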